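\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsfonts,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemm}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}

\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Int}{\operatorname{Int}}

\title[Indexed links of NMS flows on graph manifolds]{A short proof of the classification of indexed links of non-singular Morse-Smale flows on graph manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chen and Yu determined which indexed links occur as the closed orbits of a non-singular Morse-Smale flow on an ordinary graph manifold. We give a short proof of their theorem. A handle exchange replaces the case-by-case study of inessential attaching circles, and one induction on the number of saddle orbits reduces every flow to a fibered one. Flows are constructed by cutting the base surfaces into pairs of pants and ordering the pieces greedily.
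\end{abstract}

\maketitle

\section{Introduction}\label{s.int}

\subsection{Historic remarks and the aim of the paper}
A smooth flow is a \emph{non-singular Morse-Smale flow}, or \emph{NMS flow}, if its chain recurrent set is a finite union of hyperbolic closed orbits whose stable and unstable manifolds meet transversally. In dimension three, each closed orbit has an \emph{index}: $0$ if it is attracting, $1$ if it is a saddle, and $2$ if it is repelling. An \emph{indexed link} is a link with one of these numbers attached to each component. We call it an \emph{NMS link} if it consists of all closed orbits of some NMS flow, with their indices.

Asimov \cite{As} related NMS flows to round handle decompositions. Building on this, Morgan \cite{Mo} showed that among closed orientable irreducible $3$-manifolds, exactly the graph manifolds carry such flows. This leads to a finer problem.

\begin{question}\label{q.main}
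Which indexed links in a given graph manifold are NMS links?
\end{question}

For $S^3$ the answer is due to Wada \cite{Wa}: the NMS links are generated from a Hopf link by split sums, connected sums and cablings. Chen and Yu \cite{CY} answered Question \ref{q.main} for the large class of graph manifolds that they call ordinary. For related work, see Ozsarfati \cite{Oz} on critical knots of Morse-Bott functions on $S^3$, and Chen \cite{Ch} on NMS flows on $S^1\times S^2$. Our aim is a simpler proof of the full theorem of Chen and Yu.

\subsection{Some concepts and notations}
All $3$-manifolds are compact and orientable, and $I=[0,1]$. Links are unoriented and are considered up to isotopy preserving indices. Knots of index $1$ are \emph{saddle knots}, and knots of index $0$ or $2$ are \emph{extremal}. We write $W|\mathcal T$ for $W$ cut along a family $\mathcal T$ of tori. A manifold is \emph{atoroidal} if each embedded incompressible torus in it is boundary parallel. The next two notions come from \cite{CY}.

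\subsubsection{Ordinary graph manifolds}
Let $W$ be a closed connected irreducible $3$-manifold whose JSJ tori $\mathcal T$ cut it into Seifert pieces $M_1,\dots,M_s$. It is an \emph{ordinary graph manifold} if:
\begin{enumerate}
\item[(O1)] the Seifert fibering of each $M_i$ is unique up to isotopy;
\item[(O2)] each $M_i$ has orientable base and no singular fiber of order $2$;
\item[(O3)] $W$ is not Seifert fibered over $S^2$ with exactly three singular fibers.
\end{enumerate}
Throughout, $W$ denotes such a manifold.

\subsubsection{Links related to a JSJ decomposition}
Let $l\subset W$ be an indexed link. We call a torus disjoint from the extremal knots \emph{admissible} if it is non-separating or has an extremal knot of $l$ on each side. The link $l$ is \emph{related to the JSJ decomposition} $W=M_1\cup\dots\cup M_s$ if:
\begin{enumerate}
\item[(J1)] both indices $0$ and $2$ occur in $l$, and the tori of $\mathcal T$ miss $l$ and are admissible;
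\item[(J2)] each $M_i$ has a Seifert fibering in which $l\cap M_i$ is a union of fibers and every singular fiber is an extremal knot of $l$;
\item[(J3)] $z_i+b_i=x_i-2g_i+2$ for each $i$, where $M_i$ contains $x_i$ saddle knots and $z_i$ extremal knots, and its base has genus $g_i$ and $b_i$ boundary circles.
\end{enumerate}
Given (J2), let $F_i$ be the base of $M_i$ with small open disks around the images of the extremal knots removed. It is an orientable surface without cone points, and (J3) says exactly that
\begin{equation}\label{e.chi}
\chi(F_i)=-x_i .
\end{equation}

\subsection{Main results}
We prove the following two statements, which are Theorems 1.3 and 1.4 in the arXiv version of \cite{CY}. The operations in the second are defined in Subsection \ref{ss.op}.

\begin{theorem}[Chen--Yu]\label{t.real}
In an ordinary graph manifold, every indexed link related to a JSJ decomposition is an NMS link.
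\end{theorem}

\begin{theorem}[Chen--Yu]\label{t.main}
The NMS links in an ordinary graph manifold $W$ are exactly the indexed links produced as follows: start with a link related to a JSJ decomposition of $W$, apply the Operation of changing regular fibers at most once, and then apply Operation A finitely many times.
\end{theorem}

\subsection{Further remarks}
We keep the overall plan of \cite{CY}, which is to undo Operation A and then compare what remains with the JSJ decomposition. No result of that paper is used. Apart from elementary topology, we quote only Theorem \ref{t.AM} of Asimov and Morgan and the standard facts (S1)--(S4) of Subsection \ref{ss.seif}. The savings are in three places.

\begin{enumerate}
\item The proof in \cite{CY} lists seven types of fat round handles and seven types of blocks. Here all inessential attaching circles are treated at once, by trading the round handle for a $2$-handle and a $1$-handle. Of a block we need only know whether its fibering extends and whether it is a solid torus.
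\item In \cite{CY}, a link is realized by building Lyapunov graphs case by case, with control on the position of the singular fibers, and then reassembling $W$ from Seifert invariants. Here we cut $W$ itself. Equation \eqref{e.chi} supplies the correct number of pairs of pants, and the tori we cut along need not be incompressible.
\item The edges of a Lyapunov graph are directed by a greedy rule. The same proposition then gives both Theorem \ref{t.real} and the change of regular fibers.
\end{enumerate}

Several ideas are borrowed. Fat round handles, blocks, and the distinction between essential and inessential attaching circles are Morgan's \cite{Mo}, and their interpretation as operations on links is Wada's \cite{Wa}. Induction on the number of saddles is also used in \cite{Oz}. Lemma \ref{l.exchange} is a form of Asimov's fundamental lemma of round handles \cite{As}, read in both directions. Lemma \ref{l.order} is a version of the $st$-numbering theorem of Lempel, Even and Cederbaum \cite{LEC}, and a similar orientation lemma appears in \cite[Section 4]{CY}. The cutting step in Section \ref{s.real} is analogous to Fleischner's splitting of a vertex in a bridgeless graph \cite{Fl}. We include proofs of all these steps.

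\subsection{Outline of the article}
Section \ref{s.pre} collects definitions and background. Section \ref{s.red} deals with Operation A, and Section \ref{s.lya} constructs flows from pants decompositions. Theorems \ref{t.real} and \ref{t.main} are proved in Sections \ref{s.real} and \ref{s.main}.

\section{Preliminaries}\label{s.pre}

\subsection{FRH decompositions}
A \emph{round $1$-handle} is a solid torus
\[
h=[-1,1]^2\times I\,\big/\,(x,y,1)\sim(\epsilon x,\epsilon y,0),\qquad \epsilon=\pm1 .
\]
It is \emph{untwisted} if $\epsilon=1$ and \emph{twisted} if $\epsilon=-1$. It is attached along $\{x=\pm1\}$, which consists of two annuli or one, respectively. The curves $\{x=\pm1,\ y=0\}$ are its \emph{attaching circles}, and $\{x=y=0\}$ is its \emph{core}.

We call Morgan's fat round handles (FRHs) \emph{cells}. There are three kinds.
\begin{itemize}
\item A \emph{source} is a solid torus with outgoing boundary. Its core has index $2$.
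\item A \emph{sink} is a solid torus with incoming boundary. Its core has index $0$.
\item A \emph{saddle cell} is a connected manifold $(A\times I)\cup h$, where $A$ is a closed surface and $h$ is a round $1$-handle attached to $A\times\{1\}$. The surface $A\times\{0\}$ is incoming and the rest of the boundary is outgoing. Its core is that of $h$ and has index $1$.
\end{itemize}
Sources and sinks are the \emph{extremal cells}.

Let $l$ be an indexed link in a closed connected $3$-manifold $M$. An \emph{FRH decomposition} of $(M,l)$ is a decomposition of $M$, along disjoint connected closed surfaces, into cells whose indexed cores form $l$. Each cutting surface must be outgoing on one side and incoming on the other. This directs the edges of the dual graph, called the \emph{Lyapunov graph}, and we require that it have no directed cycle. Equivalently, the cells can be attached one after another, each along its incoming boundary.

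\begin{theorem}[Asimov \cite{As}, Morgan \cite{Mo}; see also \cite{Wa}]\label{t.AM}
An indexed link $l\subset M$ is an NMS link if and only if $(M,l)$ has an FRH decomposition.
\end{theorem}

The next two lemmas also go back to \cite{Mo}.

\begin{lemm}\label{l.tori}
If $M$ is irreducible, every cutting surface of an FRH decomposition is a torus.
\end{lemm}

\begin{proof}
The incoming and outgoing boundaries of a cell have the same Euler characteristic. Summing over the cells on one side of a separating cutting surface $\Sigma$ gives $\chi(\Sigma)=0$. All spheres in $M$ separate, so no cutting surface is a sphere. Now take the cells in order. If the incoming boundary of a cell consists of tori, its outgoing boundary has Euler characteristic $0$ and contains no sphere, so it also consists of tori.
\end{proof}

\begin{lemm}\label{l.fib}
\begin{enumerate}
\item Let $P=(A\times I)\cup h$ be a saddle cell, where $A$ consists of tori and all attaching circles are essential in $A$. Then $P$ has a Seifert fibering with its core as a fiber. The base is a pair of pants, a M\"obius band with a hole, or an annulus with one cone point. A singular fiber occurs only in the last case; it is the core and has order $2$.
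\item Conversely, take a Seifert manifold of the first or the last kind, with such a fiber. Label its boundary tori incoming or outgoing, using both labels. The result is a saddle cell with this fiber as core.
\end{enumerate}
\end{lemm}

We call cells of the first kind \emph{pants cells}, and those of the last kind \emph{cable cells}. A pants cell is the product of a pair of pants with $S^1$.

\begin{proof}
(1) The segments $\{(x,y)\}\times I$ form a Seifert fibering of $h$. Disjoint essential circles in a torus are parallel, so the fibering extends over $A\times I$. If $h$ is untwisted, the base is a connected surface with $\chi=-1$ and at least two boundary circles, which leaves the first two possibilities. If $h$ is twisted, the base is an annulus to which a disk with a cone point of order $2$ is glued along an arc.

(2) In a pair of pants, take an arc through the image of the chosen fiber that joins the two incoming circles. If only one circle is incoming, let both ends lie on it and let the arc separate the other two. In the annulus, take an arc from the incoming circle to the cone point. In each case the base is a regular neighborhood of the incoming boundary and the arc. Its preimage is a collar with a round $1$-handle attached.
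\end{proof}

\subsection{Indexed links}\label{ss.op}
Identify $W\sharp S^3$ with $W$. For links $l_1\subset W$ and $l_2\subset S^3$, the \emph{split sum} $l_1\cdot l_2$ is obtained by forming $W\sharp S^3$ along balls that miss the links. If instead each ball meets its link in an unknotted arc of a component $k_j\subset l_j$, we obtain the \emph{connected sum} $l_1\sharp l_2$, which has a component $k_1\sharp k_2$.

\medskip
\noindent\textbf{Operation A.} Let $l_1\subset W$ be an indexed link, $l_2\subset S^3$ an NMS link, and $u\subset S^3$ an unknot of index $1$. Let $k_j$ denote an extremal knot of $l_j$. One step replaces $l_1$ by one of the following.
\begin{enumerate}[I.]
\item $l_1\cdot l_2\cdot u$.
\item $l_1\cdot(l_2\smallsetminus k_2)\cdot u$.
\item $(l_1\smallsetminus k_1)\cdot l_2\cdot u$.
\item $(l_1\smallsetminus k_1)\cdot(l_2\smallsetminus k_2)\cdot u$, where $\Ind k_1\ne\Ind k_2$.
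\item $l_1\sharp l_2$ together with a meridian of $k_1\sharp k_2$. The meridian has index $1$, and $k_1\sharp k_2$ has index $\Ind k_1$ or $\Ind k_2$.
\item $l_1$ with $k_1$ replaced by the core $c$ of a tubular neighborhood of $k_1$ and two parallel $(p,q)$-cables $c',c''$ of $c$. Here $c''$ has index $1$, while $c$ and $c'$ are extremal and at least one of them has index $\Ind k_1$.
\item $l_1$ with $k_1$ replaced by the core $c$, of index $1$, and a $(2,q)$-cable of $c$, of index $\Ind k_1$.
\end{enumerate}

\medskip
\noindent\textbf{Operation of changing regular fibers.} Let $l$ be related to a JSJ decomposition with tori $\mathcal T$. A finite family $\mathfrak T$ of disjoint incompressible tori is \emph{related to} $l$ if:
\begin{enumerate}
\item[(T1)] $\mathfrak T$ contains $\mathcal T$ and misses $l$;
\item[(T2)] every torus of $\mathfrak T$ is admissible;
\item[(T3)] every component of $W|\mathfrak T$ is atoroidal;
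\item[(T4)] a component with $n$ boundary tori contains exactly one saddle knot and $3-n$ extremal knots.
\end{enumerate}
The operation chooses such a family. In each component $C\cong T^2\times I$ of $W|\mathfrak T$, it replaces the two knots of $l$ by two parallel torus knots, that is, by two fibers of an arbitrary Seifert fibering of $C$. The indices are kept.

\subsection{Seifert fiberings}\label{ss.seif}
We use the following standard facts. See \cite[Sections 1.2 and 2.1]{Ha} for (S1), (S2) and (S4), and \cite[Theorem VI.18]{Ja} for (S3).
\begin{enumerate}
\item[(S1)] In a closed irreducible $3$-manifold, consider the finite families of disjoint incompressible tori whose complementary pieces are Seifert or atoroidal. A family minimal under inclusion is unique up to isotopy. It is the JSJ family.
\item[(S2)] A Seifert manifold with nonempty boundary is irreducible. Its boundary is incompressible unless it is a solid torus. Every fibering of a solid torus is a standard one, over a disk with at most one cone point.
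\item[(S3)] A Seifert manifold with nonempty boundary has a unique fibering up to isotopy, with three exceptions. These are the solid torus; $T^2\times I$, whose fiberings are all products over an annulus; and the twisted $I$-bundle over the Klein bottle, whose base is a M\"obius band or a disk with two cone points of order $2$.
\item[(S4)] A finite family of disjoint incompressible tori in the interior of an irreducible Seifert manifold is isotopic to a \emph{vertical} family, that is, to a union of regular fibers. The only possible exceptions occur when the manifold is closed and both its Euler number and the orbifold Euler characteristic of its base vanish.
\end{enumerate}

\begin{lemm}\label{l.ord}
\begin{enumerate}
\item $W$ has no Seifert fibering over a non-orientable base, or over a sphere with at most three cone points. It is not two solid tori glued along their boundaries, and it contains no projective plane.
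\item The exception in \textup{(S4)} does not occur for a piece $M_i$ of $W$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1) If $W$ is Seifert fibered, it is its own JSJ piece. So (O2) excludes a non-orientable base, and (O3) excludes a sphere with three cone points. A fibering over a sphere with fewer cone points makes $W$ a union of two solid tori. Such a union has many fiberings, contrary to (O1). An irreducible manifold containing a projective plane is $\mathbb{RP}^3$, which is such a union.

(2) A closed orientable base with orbifold Euler characteristic $0$ is a sphere with three cone points, a sphere with four cone points of order $2$, or a torus. The first two are excluded by (O3) and (O2). A torus base with Euler number $0$ gives $T^3$, which violates (O1).
\end{proof}

\section{Indexed links of NMS flows on ordinary graph manifolds}\label{s.red}

A \emph{block} of an FRH decomposition is the union of a saddle cell and the extremal cells adjacent to it.

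\begin{defi}
An FRH decomposition of $(W,l)$ is \emph{reduced} if its blocks cover $W$ and each block satisfies the following two conditions.
\begin{enumerate}
\item Its saddle cell is fibered as in Lemma \ref{l.fib}(1), and this fibering extends to a Seifert fibering of the block in which all cores are fibers.
\item Its boundary is nonempty and incompressible.
\end{enumerate}
\end{defi}

\begin{theorem}\label{t.red}
An indexed link in $W$ is an NMS link if and only if it arises, by finitely many steps of Operation A, from a link that has a reduced FRH decomposition.
\end{theorem}

We first describe Operation A in terms of cells. The two \emph{faces} of a $2$-handle $D\times[0,1]$, attached along $\partial D\times[0,1]$, are the disks $D\times\{0\}$ and $D\times\{1\}$.

\begin{lemm}\label{l.exchange}
For a closed surface $A$, the following constructions on $A\times I$ yield the same manifolds, relative to $A\times\{0\}$.
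\begin{enumerate}[\upshape(a)]
\item Attach to $A\times\{1\}$ an untwisted round $1$-handle, one of whose attaching annuli surrounds a disk in $A\times\{1\}$ that misses the other annulus.
\item Attach a $2$-handle to $A\times\{1\}$, and then a $1$-handle with one foot on a face of the $2$-handle and the other on $A\times\{1\}$.
\end{enumerate}
The core of the round handle in \textup{(a)} bounds a disk in the interior of the resulting manifold.
\end{lemm}

\begin{proof}
In (b), write the $2$-handle as $D\times[0,1]$ and the $1$-handle as $D'\times[1,2]$, where $D'\subset\Int D$ is a smaller disk and $D'\times\{2\}$ lies on $A\times\{1\}$. The ball $D'\times[0,2]$ meets $A\times I$ in a single disk, so their union is another copy of $A\times I$. What remains is $(D\smallsetminus\Int D')\times[0,1]$. This is an untwisted round $1$-handle attached along $\partial D\times[0,1]$ and $\partial D'\times[0,1]$, and the second annulus surrounds the disk $D'\times\{0\}$. So we have (a), and the core bounds a disk in $D\times\{1/2\}$.

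Conversely, given (a), regard the annulus and its disk as the parts $\partial D'\times[0,1]$ and $D'\times\{0\}$ of such a ball, and read the construction backwards.
\end{proof}

By a \emph{product} we mean $T^2\times I$ with one incoming and one outgoing boundary torus. A product has no core.

\begin{lemm}\label{l.split}
\begin{enumerate}
\item Let $X_-$ be a sink or a product, and let $X_+$ be a source or a product. Then $X_-\sharp X_+$ is a saddle cell whose core bounds a disk in its interior.
\item In an FRH decomposition of $W$, every saddle cell with an inessential attaching circle has this form.
\end{enumerate}
\end{lemm}

\begin{proof}
Remove an open ball from $X_-$ and from $X_+$ to get $Y_-$ and $Y_+$, and call the new boundary sphere $S$. Then $Y_-$ is a thickened torus $T\times I$ with a $2$-handle attached. The attaching circle is essential if $X_-$ is a sink, and inessential if $X_-$ is a product. Similarly, $Y_+$ is built with one $1$-handle. If $X_+$ is a source, both feet lie on a collar of $S$. If $X_+$ is a product, the handle joins a collar of $S$ to a collar of the incoming torus.

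(1) Glue $Y_+$ to $Y_-$ along $S$. This sphere contains a face of the $2$-handle and part of $T\times\{1\}$. Slide one foot of the $1$-handle along $S$ onto that face. If the other foot is also on $S$, slide it into $T\times\{1\}$. Now apply Lemma \ref{l.exchange}.

(2) The round handle is untwisted. Otherwise the M\"obius band $\{y=0\}$ and a disk bounded by the attaching circle would form a projective plane, contrary to Lemma \ref{l.ord}. Taking an innermost inessential attaching circle puts us in case (a) of Lemma \ref{l.exchange}, so we may pass to (b).

By Lemma \ref{l.tori}, the $2$-handle is attached to a thickened torus. It therefore produces some $Y_-$, with a boundary sphere $S$. The finished cell has no boundary sphere, so the $1$-handle has a foot on $S$. The other foot cannot lie on an outgoing torus of $Y_-$, since a parallel copy of $S$ would then be non-separating in $W$. So it lies on $S$ or on a second thickened torus. In both cases the rest of the cell is some $Y_+$.
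\end{proof}

\begin{lemm}\label{l.sum}
Let $V_1,V_2$ be solid tori with cores $k_1,k_2$. The exterior of $k_1\sharp k_2$ in $V_1\sharp V_2$ is $F\times S^1$, where $F$ is a pair of pants and the fibers are meridians of $k_1\sharp k_2$. Conversely, filling one boundary torus of $F\times S^1$ along the fiber gives $V_1\sharp V_2$, and the core of the filling is $k_1\sharp k_2$.
\end{lemm}

\begin{proof}
The exterior of $k_j$ in $V_j$ is an annulus times $S^1$, with $S^1$ the meridian. The exterior of $k_1\sharp k_2$ is obtained by gluing these two exteriors along meridional annuli. In the base, two annuli are glued along a boundary arc, which gives $F$. The converse holds because a filling and its core are determined by the slope.
\end{proof}

The index conditions in V--VII all express one rule. Label the boundary tori of a Seifert manifold $P$ as in Lemma \ref{l.fib}(2). Put $\iota(T)=0$ if $T$ is outgoing for $P$, and $\iota(T)=2$ if $T$ is incoming. An extremal cell glued to $P$ along $T$ has index $\iota(T)$. An extremal cell that takes the place of $P$ along $T$ has index $2-\iota(T)$. For any fixed boundary torus $T_0$, both labels occur on $\partial P$ if and only if
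\begin{equation}\label{e.rule}
\iota(T_0)=2-\iota(T)\quad\text{for some other boundary torus } T .
\end{equation}

\begin{lemm}\label{l.moves}
Each step of Operation A takes an NMS link in $W$ to an NMS link.
\end{lemm}

\begin{proof}
Choose FRH decompositions of $(W,l_1)$ and $(S^3,l_2)$. We realize each operation by a move on cells.

\emph{Operations I--IV.} In each of the two manifolds, select the cell with core $k_j$ if $k_j$ is to be deleted. If nothing is deleted there, thicken a cutting torus to a product and select that. We never select two sinks or two sources, so the selected pieces can be named $X_-$ and $X_+$ as in Lemma \ref{l.split}. Form $W\sharp S^3$ inside them, and regard $X_-\sharp X_+$ as one saddle cell. Its core is the split unknot $u$.

\emph{Operation V.} Replace the cells $V_1,V_2$ with cores $k_1,k_2$ by $V_1\sharp V_2$. By Lemma \ref{l.sum}, this is the union of a tube around $k_1\sharp k_2$ and a copy of $F\times S^1$ having the meridian as a fiber. Let $T_0$ bound the tube. Then \eqref{e.rule} says that $\Ind(k_1\sharp k_2)$ is $\Ind k_1$ or $\Ind k_2$. So $F\times S^1$ is a pants cell by Lemma \ref{l.fib}(2).

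\emph{Operations VI and VII.} Remove tubes around the new extremal knots from the cell $V$ with core $k_1$. In VI, this leaves $T^2\times I$ minus a tube around the torus knot $c'$, which is $F\times S^1$ with $c''$ as a fiber. In VII, it leaves a Seifert manifold over an annulus whose only singular fiber is $c$, of order $2$. With $T_0=\partial V$, rule \eqref{e.rule} says that some new extremal knot has index $\Ind k_1$. So we obtain a pants cell or a cable cell.

Regard a product as a vertex subdividing an edge. The moves then change Lyapunov graphs only by joining two disjoint graphs at one vertex and by adding leaves. They neither create nor destroy directed cycles. Theorem \ref{t.AM} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t.red}]
\emph{Necessity.} Take an FRH decomposition of $(W,l)$ and argue by induction on the number of saddle cells. In each of three cases we undo one of the moves above. This gives an FRH decomposition of some $(W,l_1)$ with fewer saddle cells, where $l$ arises from $l_1$ by one step of Operation A.

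\smallskip
\textbf{Case 1.} \emph{Some attaching circle is inessential.}
By Lemma \ref{l.split}(2), its cell is $X_-\sharp X_+$ and its core is a split unknot. The sphere of this connected sum bounds a ball in $W$. Cutting along it and capping off gives $W$ and $S^3$, one containing $X_-$ and the other $X_+$. Keep $X_\pm$ as an extremal cell if it is a solid torus, and absorb it into a neighboring cell if it is a product. We obtain FRH decompositions of links $l_1\subset W$ and $l_2\subset S^3$. The link $l$ arises from them by one of I--IV.

\smallskip
From now on all attaching circles are essential, and we fiber the saddle cells by Lemma \ref{l.fib}(1).

\smallskip
\textbf{Case 2.} \emph{The fiber of a saddle cell $P$ is the meridian of an adjacent extremal cell $V$.}
Let $\beta$ be the boundary circle of the base of $P$ that lies under $\partial V$. Every fiber over $\beta$ bounds a disk in $V$. If the base had a cone point, an arc from $\beta$ to that point would give a projective plane in $W$. If the base were a M\"obius band with a hole, a non-separating arc with both ends on $\beta$ would give a non-separating sphere. Hence $P$ is a pants cell.

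By Lemma \ref{l.sum}, $P\cup V=V_1\sharp V_2$, the core of $V$ is $k_1\sharp k_2$, and the core of $P$ is its meridian. Cut $W$ along the sphere of this sum and cap off, obtaining $W$ and $S^3$ with $V_1$ and $V_2$ as extremal cells. By \eqref{e.rule}, $l$ arises from the two resulting links by V.

\smallskip
If Case 2 does not occur either, the fibering of each saddle cell extends over its block, with all cores as fibers.

\smallskip
\textbf{Case 3.} \emph{Some block $C$ is a solid torus.}
By (S2), its base is a disk with at most one cone point. So its saddle cell is a pants cell or a cable cell. For a pants cell, $C$ contains two extremal knots. One of them is a core of $C$: take the singular one if there is one, and either one otherwise. The other two knots in $C$ are regular fibers, hence parallel cables of this core. For a cable cell, the saddle knot is the core of $C$, and the only extremal knot in $C$ is a regular fiber, hence a $(2,q)$-cable. Replace $C$ by one extremal cell. By \eqref{e.rule}, $l$ arises from the resulting link by VI or VII.

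\smallskip
Suppose that none of the three cases occurs. By Lemma \ref{l.ord}(1), no two extremal cells are adjacent, so the blocks cover $W$. A closed block would fiber $W$ over a non-orientable base or over a sphere with at most three cone points, which the same lemma excludes. So every block has nonempty boundary, and this boundary is incompressible by (S2). The decomposition is reduced.

\smallskip
\emph{Sufficiency.} This follows from Theorem \ref{t.AM} and Lemma \ref{l.moves}.
\end{proof}

\section{Lyapunov graphs}\label{s.lya}

A \emph{leaf} of a graph is a vertex of degree $1$, and a \emph{bridge} is a separating edge.

\begin{lemm}\label{l.order}
Let $\Gamma$ be a finite connected graph whose vertices have degree $1$ or $3$. Suppose that every bridge has a leaf on each side, and that the leaves are marked as sources and sinks, with both marks used. Then the edges can be directed, without directed cycles, so that they leave the sources and enter the sinks, and each vertex of degree $3$ has both an incoming and an outgoing edge.
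\end{lemm}

\begin{proof}
We first check the following property.
\begin{itemize}
\item[$(*)$] If $v$ has degree $3$, each component of the space $\Gamma\smallsetminus\{v\}$ contains a leaf.
\end{itemize}
Suppose that a component has no leaf. If it contains exactly one half-edge at $v$, that half-edge lies in a bridge with no leaf on one side. If it contains exactly two, the same is true of the third half-edge. If it contains all three, $\Gamma$ has no leaves. This proves $(*)$. In particular $\Gamma$ has no loops.

We now list the vertices one at a time, beginning with the sources. Let $U$ be the subgraph spanned by the vertices not yet listed. We maintain the condition that every vertex of $U$ is joined to a sink within $U$. It holds once the sources are listed, because deleting leaves does not disconnect a graph.

Suppose that $U$ contains a vertex of degree $3$ in $\Gamma$. A path from it to a source shows that some such vertex has a listed neighbor. Among these, choose $v$ whose distance in $U$ from the set of sinks is greatest, and list it next. Let $K$ be the set of vertices of $U$, other than $v$, that cannot reach a sink in $U$ without passing through $v$. They have degree $3$ and are farther from the sinks than $v$, so they have no listed neighbors other than $v$. Thus all their neighbors lie in $K\cup\{v\}$, and $(*)$ forces $K=\varnothing$. The condition is preserved.

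When only sinks remain, list them. Every vertex of degree $3$ has an earlier neighbor. It also has a later one, since it could reach a sink within $U$ when it was chosen. Direct each edge from its earlier end to its later end.
\end{proof}

A \emph{pants decomposition} of $(W,l)$ is a finite family of disjoint tori in $W\smallsetminus l$ that cuts $W$ into pieces of two kinds:
\begin{itemize}
\item solid tori meeting $l$ exactly in the core, which is an extremal knot;
\item copies of $F\times S^1$, with $F$ a pair of pants, meeting $l$ exactly in one fiber, which is a saddle knot.
\end{itemize}

\begin{prop}\label{p.pants}
If both indices $0$ and $2$ occur in $l$, and $(W,l)$ has a pants decomposition by admissible tori, then $l$ is an NMS link.
\end{prop}

\begin{proof}
The leaves of the dual graph are the solid tori. Mark them as sources or sinks according to the indices of their cores. Admissibility says that each bridge has a leaf on each side, so Lemma \ref{l.order} directs the graph. By Lemma \ref{l.fib}(2), each copy of $F\times S^1$ becomes a saddle cell. We have an FRH decomposition, and Theorem \ref{t.AM} applies.
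\end{proof}

\section{Proof of Theorem \ref{t.real}}\label{s.real}

Let $l$ be related to $W=M_1\cup\dots\cup M_s$. Each surface $F_i$ has nonempty boundary: if $b_i=0$, then $M_i=W$ contains extremal knots. Moreover $x_i>0$. Otherwise $F_i$ is an annulus by \eqref{e.chi}, so $M_i$ is $T^2\times I$, a solid torus, or a union of two solid tori, contrary to (O1). Hence $\chi(F_i)<0$.

Start with the tori of $\mathcal T$ and the boundaries of the fibered tubes around the extremal knots. All are admissible by (J1). Ignoring the saddle knots for the moment, we cut the surfaces $F_i$ along curves, one at a time, and add the vertical tori over these curves to the family. We keep all tori admissible and all pieces of negative Euler characteristic. Suppose that a piece $F$ is not yet a pair of pants.

If $F$ has positive genus, cut it along a non-separating curve. The new torus is non-separating, hence admissible.

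Otherwise $F$ is planar with at least four boundary circles. Consider the dual graph of the current family of tori, and choose an edge at the vertex given by $F$. Its torus is admissible, so the edge lies on an embedded cycle, or on an embedded path joining two of the tubes. This cycle or path passes through the vertex once, using two boundary circles $a\neq b$ of $F$. Cut $F$ along a curve that separates $a$ from $b$ and has at least two boundary circles on each side. The cycle or path now crosses the new torus exactly once, so this torus is admissible.

Each cut lowers the total genus or raises the number of pieces, and the total Euler characteristic is fixed. So the process stops. By \eqref{e.chi}, each $F_i$ is then cut into exactly $x_i$ pairs of pants. Move the curves by an isotopy of $F_i$, fixed on the boundary, so that each pair of pants contains the image of exactly one of the $x_i$ saddle knots. This does not affect admissibility. We obtain a pants decomposition of $(W,l)$ by admissible tori, and Proposition \ref{p.pants} completes the proof. \qed

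\section{Proof of Theorem \ref{t.main}}\label{s.main}

\emph{Necessity.} By Theorem \ref{t.red}, it suffices to treat a link $l$ with a reduced FRH decomposition. We show that it comes from a link $l'$ related to a JSJ decomposition by changing regular fibers.

Let $\mathfrak T$ be the family of tori between the blocks. They are incompressible in the blocks, hence in $W$. Following the Lyapunov graph forwards from any edge leads to a sink, and following it backwards leads to a source. So both indices $0$ and $2$ occur, and every torus of $\mathfrak T$ is admissible.

The blocks are Seifert manifolds, so by (S1) a minimal subfamily $\mathcal T\subset\mathfrak T$ with Seifert or atoroidal pieces is a JSJ family. By (S4) and Lemma \ref{l.ord}(2), we can fiber its pieces $M_i$ so that all tori of $\mathfrak T$ are vertical. Each block $C$ now has two fiberings: its \emph{own}, given by the reduced decomposition, and the one \emph{induced} from $M_i$.

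By (O2), the induced fibering has orientable base and no singular fiber of order $2$. So $C$ is not the twisted $I$-bundle over the Klein bottle. Nor is it a solid torus. By (S3), either the two fiberings are isotopic or $C\cong T^2\times I$. In both cases the own fibering has orientable base and no singular fiber of order $2$. Therefore the saddle cell of $C$ is a pants cell.

It follows that a block with $n$ boundary tori contains one saddle knot and $3-n$ extremal knots, and that these extremal knots include the singular fibers of its own fibering. Its base is planar, with $n$ boundary circles and at most $3-n$ cone points. Every simple closed curve in this base is boundary parallel or bounds a disk with at most one cone point. So the block is atoroidal by (S4).

Define $l'$ as follows. In each block $C\cong T^2\times I$, replace the two knots of $l$ by two induced fibers with the same indices; such a block has no singular fibers. Leave $l$ unchanged in the other blocks. In each of these the two fiberings are isotopic. By isotopy extension, we can alter the fibering of $M_i$ in the interior of the block so that the knots of $l$ become fibers, with every singular fiber an extremal knot. Thus $l'$ satisfies (J2).

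Each block in $M_i$ contributes one pair of pants to $F_i$ and one saddle knot. This gives \eqref{e.chi}, and so (J3). The links $l$ and $l'$ have the same indices in each block, so (J1) and (T1)--(T4) hold for $l'$ by what we have shown. Finally, $l$ is obtained from $l'$ by changing regular fibers along $\mathfrak T$.

\medskip
\emph{Sufficiency.} Let $l'$ be related to a JSJ decomposition. By Theorem \ref{t.real} and Lemma \ref{l.moves}, it remains to show that a link $l$ obtained from $l'$ by changing regular fibers along a related family $\mathfrak T$ is an NMS link.

Remove from $M_i$ thin fibered tubes around the knots of $l'$. The result is a Seifert manifold with nonempty boundary, and the tori of $\mathfrak T\smallsetminus\mathcal T$ lying in it are incompressible. By (S4), we may choose the fibering in (J2) so that these tori are vertical. By (T4), they cut $F_i$ into $x_i$ orientable surfaces, each with three boundary circles. Each of these has $\chi\le-1$, so by \eqref{e.chi} each is a pair of pants. Hence $\mathfrak T$, together with the boundaries of tubes around the extremal knots, is a pants decomposition of $(W,l')$. Its tori are admissible by (T2) and (J1).

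In a component $C\cong T^2\times I$ of $W|\mathfrak T$, the knots of $l$ are two fibers of a product fibering. Removing a tube around the extremal one again leaves a pair of pants times $S^1$, with the saddle knot as a fiber. So $(W,l)$ has a pants decomposition with the same dual graph and the same indices. By Proposition \ref{p.pants}, $l$ is an NMS link. \qed

\end{document}
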